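\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bdry}{\partial}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}
\title{On smoothness in Gabai's existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gabai proved that every closed, oriented, irreducible 3-manifold with nonzero
second homology carries a coorientable taut foliation. We show that such a
manifold need not carry one of class $C^2$, and we determine the Seifert fibered
manifolds which do not. We also construct a $C^\infty$ taut foliation on the
zero surgery of every genus one knot with nontrivial Alexander polynomial.
\end{abstract}
\maketitle

The first purpose of this paper is to prove the following:

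\begin{thm}\label{seifert}
Let $M$ be a closed, oriented, irreducible Seifert fibered 3-manifold with
$H_2(M;\Z)\neq 0$. If the surface underlying the base is nonorientable of odd
genus, then $M$ carries no coorientable taut foliation of class $C^2$. In all
other cases $M$ carries one of class $C^\infty$.
\end{thm}

For example, no oriented circle bundle over the connected sum of three
projective planes carries a coorientable taut $C^2$ foliation, although all of
these manifolds have $b_1=2$. This should be compared with:

\begin{thm}[Gabai {\cite[Theorem 5.5]{Ga1}}]\label{gabai}
Let $M$ be a closed, oriented, irreducible 3-manifold, and let $S$ be an
incompressible, norm-minimizing surface which represents a nonzero class in
$H_2(M;\Z)$ and has no null-homologous union of components. Then $S$ is a union
of leaves of a coorientable taut foliation, which is $C^\infty$ except possibly
along the torus components of $S$.
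\end{thm}

Theorem~\ref{gabai} provides a smooth foliation unless the Thurston norm of $M$
is identically zero, and leaves open whether one exists in that case. The
question matters in contact topology, since the approximation theorem of
Eliashberg and Thurston \cite{ET} assumes that the foliation is $C^2$. Bowden
\cite{Bo} and Kazez and Roberts \cite{KR} later removed this assumption.
Theorem~\ref{seifert} answers the question in the negative: their work cannot be
replaced by a better choice of coorientable taut foliation.

It is classical that Kopell's lemma \cite{Ko} can prevent a given foliation from
being smoothed along a torus leaf. Brittenham, Naimi and Roberts \cite{BNR}
found graph manifolds on which $C^0$ foliations can avoid compact leaves but
$C^2$ foliations cannot. To prove Theorem~\ref{seifert} we must exclude all
coorientable taut foliations, with or without compact leaves. We do this by
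combining Kopell's lemma with a theorem of Thurston and Levitt on circle bundles.

Our second purpose is to show that the smoothness can often be recovered. Recall
that the {\em rational Alexander module} of a manifold with $b_1=1$ is the first
rational homology of its infinite cyclic cover.

\begin{thm}\label{alexander}
Let $M$ be a closed, oriented, irreducible 3-manifold with $b_1(M)=1$ and
nonzero rational Alexander module. Then $M$ carries a coorientable taut
$C^\infty$ foliation.
\end{thm}

Zero surgery on a nontrivial knot in $S^3$ is irreducible \cite{Ga3} and has the
same Alexander module as the knot. Hence:

\begin{cor}\label{knots}
If $K\subset S^3$ is a knot with $\Delta_K\neq 1$, then zero surgery on $K$
carries a coorientable taut $C^\infty$ foliation.
\end{cor}

For knots of genus at least two this is due to Gabai \cite{Ga1,Ga3}, with no
condition on $\Delta_K$. The new case is genus one. We do not settle the case of
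genus one knots with $\Delta_K=1$.

Gabai smooths a foliation along a closed leaf of genus at least two by writing
the unwanted holonomy as a product of commutators and cancelling it in the
handles of nearby leaves. Leaves which spiral toward a torus gain no handles. We
use his device, but find the handles elsewhere, namely in an infinite cyclic
cover of a surface which meets the torus transversely.

Section~\ref{section:tori} describes how to remove and how to create a torus
leaf, and Section~\ref{section:seifert} proves Theorem~\ref{seifert}. In
Section~\ref{section:sutures} we cancel holonomy along the sutures of a sutured
manifold. Section~\ref{section:existence} produces the sutured manifold to which
this applies, and proves Theorem~\ref{alexander}.

\vskip.1in\noindent
The following conventions are in force throughout:
\begin{enumerate}
\item 3-manifolds are oriented, and are connected unless they are sutured.
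\item Foliations have codimension one and are cooriented. Thus leaves are
orientable, and holonomy preserves the orientation of transversals.
\item A foliation is {\em taut} if every leaf meets a closed transversal. Any
two points are then joined by a positive transversal, because the classes of
mutually accessible points are open.
\item A $C^2$ foliation is assumed to have a $C^2$ tangent plane field. By Hart
\cite{Ha}, this can be arranged by a $C^2$ diffeomorphism.
\item $I=[0,1]$, and $\Diff(I)$ is the group of orientation-preserving
$C^\infty$ diffeomorphisms of $I$.
\item $x$ denotes the Thurston norm \cite{Th2}. Sutured terminology is that of
\cite{Ga1}.
\end{enumerate}

\section{Torus leaves}\label{section:tori}

We use the following standard facts about a foliation of a closed 3-manifold;
see \cite{CC}. The union of the torus leaves is closed (Haefliger). A compact
leaf which passes close enough to a compact leaf $L$ is a graph over $L$. A
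compact leaf with trivial holonomy has a neighborhood foliated as a product, and
a sphere leaf occurs only in $S^2\times S^1$ (Reeb). In the absence of Reeb
components, leaves are $\pi_1$-injective (Novikov). We also need:

\begin{thm}[Kopell \cite{Ko}]\label{kopell}
Let $f$ and $g$ be commuting germs at $0$ of $C^2$ diffeomorphisms of
$[0,\infty)$. If $g(s)<s$ for all small $s>0$, and $f$ has positive fixed points
arbitrarily close to $0$, then $f$ is the germ of the identity.
\end{thm}

The next proposition is a familiar consequence. We prove it in the form we need.

\begin{prop}\label{unspin}
Let $T$ be a torus leaf of a $C^2$ foliation $\F$, and let $U$ be a one-sided
collar of $T$ which contains no other torus leaf. Then $U$ contains a torus $T'$,
parallel to $T$ and transverse to $\F$, such that every closed leaf of
$\F|_{T'}$ has trivial holonomy.
\end{prop}

\begin{proof}
Let $f$ and $g$ be the one-sided holonomy maps along a basis of $\pi_1(T)$. They
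commute near $0$. They have no small positive common fixed point, since such a
point would lie on a torus leaf in $U$.

Suppose that each of them has positive fixed points arbitrarily close to $0$.
Choose small positive fixed points $s_0<s_1$ of $g$ with a fixed point $s$ of
$f$ between them. The points $g^n(s)$ are fixed by $f$ and converge to a fixed
point of $g$ in $[s_0,s_1]$, a contradiction. After changing the basis we may
therefore assume that $g(s)<s$ for small $s>0$.

Choose a $C^2$ coordinate $\tau$ on $(0,\varepsilon)$ with $\tau\circ g=\tau+1$.
For large $\tau$, the map $f$ agrees with a diffeomorphism $F$ of $\R$ which
commutes with the unit translation. Since holonomy determines the germ of a
foliation along a compact leaf, a deleted neighborhood of $T$ in $U$ is
isomorphic to a neighborhood of the end $\tau=+\infty$ of the quotient of $\R^3$
by
$$(y,z,\tau)\sim(y+1,z,F(\tau))\sim(y,z+1,\tau+1),$$
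foliated by the images of the horizontal planes.

Choose diffeomorphisms $F_y$ of $\R$, depending $C^2$ on $y\in\R$, which commute
with the unit translation and satisfy $F_{y+1}=F\circ F_y$. (For $y\in I$, take
convex combinations of the identity and $F$ which are constant near the
endpoints.) For an integer $n$, the graph $\tau=F_y(z)+n$ descends to a torus. It
is transverse to the foliation because $\bdry F_y/\bdry z>0$, and it lies in our
neighborhood when $n$ is large. Let $T'$ be a smooth torus $C^1$-close to it.

The holonomy of a closed leaf of $\F|_{T'}$ is the germ of a map $F^p+q$,
$p,q\in\Z$, at a fixed point. The fixed set of this map is invariant under the
unit translation, so $f^pg^q$ has positive fixed points arbitrarily close to
$0$. By Theorem~\ref{kopell}, $F^p+q$ is the identity for large $\tau$, and
hence everywhere.
\end{proof}

In the opposite direction, a foliation by circles can be spun smoothly toward a
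torus leaf. The slopes on the two sides need not agree.

\begin{prop}\label{spin}
Let $T$ be a nonseparating torus in a closed 3-manifold $M$, and let $X$ be $M$
cut open along $T$. Suppose $X$ carries a taut $C^\infty$ foliation which is
transverse to $\bdry X$ and meets it in circles. Then $M$ carries a taut
$C^\infty$ foliation with $T$ as a leaf.
\end{prop}

\begin{proof}
Write $M=X\cup(T\times[-1,1])$, using collars of $\bdry X$ in which the
foliation is a product. On $T\times\{\pm1\}$ the cooriented foliation by circles
is defined by $d\theta_\pm$, where $\theta_\pm:T\to S^1$ is a fibration with
connected fibers. Choose smooth functions $a_-,a_+,c\geq 0$ on $[-1,1]$ which
are positive exactly on $[-1,0)$, $(0,1]$ and $(-\frac12,\frac12)$,
respectively. The form
$$a_-(t)\,d\theta_-+a_+(t)\,d\theta_++c(t)\,dt$$
is nowhere zero and integrable, and its kernel extends the foliation smoothly.

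Every leaf other than $T\times\{0\}$ meets a closed transversal in $X$ or in a
torus $T\times\{t\}$, $t\neq0$. Let $p(t)$ be a path in $T$ with
$d\theta_-(\dot p)>0$ for $t<-\frac14$, with $\dot p=0$ for $|t|\leq\frac14$, and
with $d\theta_+(\dot p)>0$ for $t>\frac14$. Its graph is a positive transversal
through $T\times\{0\}$, which can be closed up by a positive transversal in $X$.
\end{proof}

\section{Seifert fibered manifolds}\label{section:seifert}

Our starting point is:

\begin{thm}[Thurston \cite{Th1}, Levitt \cite{Le}]\label{levitt}
On an oriented circle bundle over a closed oriented surface of genus at least
two, a cooriented $C^2$ foliation without compact leaves is isotopic to one which
is transverse to the fibers.
\end{thm}

Recall also that a closed two-sided incompressible surface in an irreducible
Seifert fibered manifold is isotopic to a vertical or a horizontal one
\cite[Proposition 1.11]{Hat}. If the base orbifold is hyperbolic, then a union of
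incompressible tori can only be vertical.

\begin{prop}\label{hastorus}
Let $N$ be a closed Seifert fibered manifold whose base orbifold is hyperbolic
and nonorientable. Then every $C^2$ foliation $\F$ of $N$ has a torus leaf with
nontrivial holonomy.
\end{prop}

\begin{proof}
Let $h\in\pi_1(N)$ be the class of a regular fiber. Since $N$ is orientable and
the base is not, $h$ is conjugate to $h^{-1}$.

Assume that every torus leaf has trivial holonomy. The union of the torus leaves
is then open and closed. It is not all of $N$, since a torus bundle has solvable
fundamental group and $N$ does not. Thus $\F$ has no torus leaf, and in
particular no Reeb component.

We claim that $\F$ has no compact leaf at all. A compact leaf $L$ would be
incompressible of genus at least two. It cannot bound a compact submanifold,
since a normal vector field to $\F$ would then give $\chi(L)=0$. Isotope the
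Seifert fibration so that $L$ is horizontal. Cutting along $L$ gives a connected
interval bundle with two boundary components, which is a product. Hence a fiber
always crosses $L$ in the same direction, and $h\cdot L\neq0$. This is
impossible, because $2h=0$ in $H_1(N;\Z)$. The claim follows.

Now pass to a finite cover of $N$ which is a circle bundle over a closed oriented
surface of genus at least two. Its fiber represents $h^k$ for some $k\geq1$, and
the lifted foliation has no compact leaf. By Theorem~\ref{levitt}, the leaf space
of the universal cover is a line on which $h^k$ acts without fixed points. Since
$\F$ is cooriented on $N$, the whole group $\pi_1(N)$ preserves the orientation
of this line. But $h^k$ and $h^{-k}$ move points in opposite directions, so they
cannot be conjugate. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seifert}]
Let $B$ be the surface underlying the base. Suppose first that $B$ is
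nonorientable of odd genus $g$. Then $b_1(M)=g-1$, so $g\geq3$ and the base
orbifold is hyperbolic. Assume that $\F$ is a taut $C^2$ foliation of $M$. Its
torus leaves are incompressible and nonseparating. Choose a maximal family
$T_1,\dots,T_k$ of pairwise nonparallel torus leaves. It is finite by
Kneser--Haken finiteness and nonempty by Proposition~\ref{hastorus}. After an
isotopy of the Seifert fibration, these tori lie over disjoint, two-sided,
nonseparating curves in $B$.

Cut $B$ along these curves. The Euler characteristic of a compact orientable
surface has the parity of its number of boundary components, and our pieces have
$2k$ boundary components in all. Since $\chi(B)$ is odd, some piece $B_0$ is
nonorientable. It has at least two boundary components, because the curves are
nonseparating. Thus $\chi(B_0)<0$. Let $Z$ be the corresponding piece of $M$.

By maximality, every torus leaf in the interior of $Z$ is parallel to a component
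of $\bdry Z$. The torus leaves parallel to a given component are nested, and
their union is closed, so there is a last one. Remove the product regions up to
these last leaves. They are disjoint, since $Z$ is not $T^2\times I$. We are left
with a copy of $Z$ which is bounded by leaves and has no torus leaf in its
interior. Applying Proposition~\ref{unspin} at each boundary component, we obtain
a smaller copy $W$ of $Z$ such that:
\begin{enumerate}
\item $\F$ is transverse to $\bdry W$;
\item $W$ contains no torus leaf;
\item every closed leaf of $\F|_{\bdry W}$ has trivial holonomy.
\end{enumerate}

The flow of a vector field tangent to $\F$ gives a $C^2$ collar of $\bdry W$ in
which $\F$ is a product. Hence $\F|_W$ doubles to a cooriented $C^2$ foliation of
the double $DW$. By (2), any torus leaf of this foliation is the double of an
annulus leaf $A$ of $\F|_W$. Its fundamental group is generated by a component
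of $\bdry A$ and the double of a spanning arc of $A$. The first curve has trivial
holonomy by (3), and the second by symmetry. Thus every torus leaf in $DW$ has
trivial holonomy. But $DW$ is Seifert fibered over a nonorientable hyperbolic
orbifold, so this contradicts Proposition~\ref{hastorus}.

We turn to the other cases. If $B$ is a sphere, then $b_1(M)>0$ forces the Euler
number to vanish, and $M$ fibers over the circle. If $B$ is orientable of
positive genus, or nonorientable of even genus, it contains a two-sided
nonseparating curve whose complement is orientable. Cut $M$ along the vertical
torus over such a curve, chosen to miss the cone points. The result is Seifert
fibered over an orientable base with nonempty boundary, so it fibers over the
circle with horizontal fibers. Proposition~\ref{spin} now applies.
\end{proof}

\section{Cancelling holonomy along sutures}\label{section:sutures}

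In this section $(N,\gamma)$ is a sutured manifold such that $\gamma$ is a union
of annuli, and every component of $N$ and of $R(\gamma)=R_+\cup R_-$ has nonempty
boundary. Call a $C^\infty$ foliation of $N$ {\em adapted} if:
\begin{enumerate}
\item it is tangent to $R(\gamma)$, with the given coorientation;
\item it is transverse to $\gamma$, and has no Reeb annuli there;
\item every leaf meets a closed transversal or a transverse arc from $R_-$ to
$R_+$.
\end{enumerate}
By (2), the foliation on each suture is the suspension of an element of
$\Diff(I)$. Since $R(\gamma)$ has no torus components, Gabai's construction is
smooth in this setting:

\begin{thm}[Gabai {\cite[Theorems 4.2 and 5.1]{Ga1}}]\label{sutured}
If $(N,\gamma)$ is taut, then it carries an adapted foliation.
\end{thm}

Fix a collar $R(\gamma)\times[0,1)$ with $\bdry R(\gamma)\times[0,1)\subset
\gamma$. An adapted foliation is {\em flat} if its tangent plane field agrees to
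infinite order along $R(\gamma)$ with that of the product foliation. Flat
foliations can be glued smoothly along $R(\gamma)$. The next observation is due
to Muller \cite{Mu} and Tsuboi \cite{Ts}.

\begin{prop}\label{flatten}
An adapted foliation can be made flat by a homeomorphism of $(N,\gamma)$ which is
a diffeomorphism away from $R(\gamma)$.
\end{prop}

\begin{proof}
Near $R(\gamma)$ the foliation is defined by $dt+t\beta_t$, where $\beta_t$ is a
smooth family of 1-forms on $R(\gamma)$. Pull it back by
$(p,t)\mapsto(p,\psi(t))$, where $\psi$ is a diffeomorphism of $(0,1)$ equal to
$\exp(-e^{1/t})$ near $0$ and to the identity near $1$. After division by
$\psi'$, the defining form becomes $dt+t^2e^{-1/t}\beta_{\psi(t)}$ near $t=0$.
\end{proof}

\begin{prop}\label{commutators}
If $h\in\Diff(I)$ and $h'(0)=h'(1)=1$, then $h$ is a product of three commutators
in $\Diff(I)$.
\end{prop}

\begin{proof}
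Choose $f\in\Diff(I)$ with $f'(0)\neq1$ and $f'(1)\neq1$. By Sternberg's theorem
\cite{St}, a $C^\infty$ germ with positive derivative different from $1$ at its
fixed point is smoothly conjugate to its linear part. Hence there is
$k\in\Diff(I)$ such that $fh=kfk^{-1}$ near both endpoints. Thus
$h=(f^{-1}kfk^{-1})h_0$, where $h_0$ has compact support in $(0,1)$. Every
compactly supported $C^\infty$ diffeomorphism of an open interval is a product of
two commutators of such diffeomorphisms, by Burago, Ivanov and Polterovich
\cite{BIP}.
\end{proof}

Let $H$ be a compact oriented surface of genus three with one boundary component,
and write $\bdry H$ as the union of two arcs $\delta$ and $\delta'$ with common
endpoints. A {\em block} at a suture $A$ is an embedded product $H\times
I\subset N$ such that $H\times\{0\}\subset R_-$, $H\times\{1\}\subset R_+$,
$\delta\times I\subset A$, and $\delta'\times I$ is a properly embedded product
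disk.

\begin{prop}\label{cancel}
Suppose that $(N,\gamma)$ is taut and contains pairwise disjoint blocks, one at
each suture. Then $(N,\gamma)$ carries a flat adapted foliation which meets
$\gamma$ in circles.
\end{prop}

\begin{proof}
Cut off the blocks along their product disks, and let $(N',\gamma')$ be what
remains. Decomposition along a product disk preserves tautness
\cite[Lemma 3.12]{Ga1}, so $(N',\gamma')$ is taut. Its sutures correspond
bijectively to those of $(N,\gamma)$, and $N$ is recovered by attaching one block
along a spanning rectangle in each of them. Up to diffeomorphism, the result does
not depend on the choice of these rectangles.

By Theorem~\ref{sutured} and Proposition~\ref{flatten}, $(N',\gamma')$ carries a
flat adapted foliation. Consider one suture, on which the foliation is the
suspension of $h\in\Diff(I)$. Flatness gives $h'(0)=h'(1)=1$. Choose the
attaching rectangle to be a neighborhood of the defining transversal, foliated as
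a product.

The class of $\bdry H$ is the product of the three commutators of a free basis of
$\pi_1(H)$. By Proposition~\ref{commutators}, there is a homomorphism
$\pi_1(H)\to\Diff(I)$ which sends $\bdry H$, traversed in the direction of the
suture, to $h^{-1}$. Give $H\times I$ the foliation of the associated foliated
interval bundle, and attach it along the rectangle. The return map of the new
suture is the identity.

Do this at every suture. Each leaf of the resulting foliation of $N$ meets $N'$,
so the foliation is adapted. A second application of Proposition~\ref{flatten}
makes it flat.
\end{proof}

\section{The existence theorem}\label{section:existence}

Theorem~\ref{alexander} will follow from:

\begin{thm}\label{product}
Let $X$ be a compact irreducible 3-manifold whose boundary consists of two tori
$T_0$ and $T_1$. Suppose both inclusions $H_1(T_i;\Q)\to H_1(X;\Q)$ are
isomorphisms. Then $X$ carries a taut $C^\infty$ foliation which is transverse to
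$\bdry X$ and meets it in circles.
\end{thm}

\begin{proof}
Identify $H_2(X,\bdry X;\Z)$ with $H^1(X;\Z)\cong\Z^2$. A class is determined by
its restriction to either $T_i$. In particular, closed surfaces represent zero.
Note also that an essential curve on $T_i$ is essential in $X$.

Call a norm-minimizing surface {\em good} if it has no closed component and meets
each $T_i$ in a nonempty family of coherently oriented essential curves. Every
nonzero class has a good representative: in a norm-minimizing one, cap off
inessential boundary curves, join adjacent oppositely oriented boundary curves by
annuli, and discard closed components. Each component of a good surface meets
both $T_0$ and $T_1$, since its boundary is null-homologous in $X$. A good
surface is incompressible, since a compression can produce neither a disk nor a
sphere, and so would lower the norm.

Two good surfaces in linearly independent classes have different slopes on each
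$T_i$. We always isotope them so that their boundaries intersect minimally, hence
with constant sign on each $T_i$, and so that no closed curve of intersection
bounds a disk in either surface.

Suppose first that $x$ is identically zero. Then there are two annuli from $T_0$
to $T_1$ with different slopes. By the condition on signs, they meet only in
spanning arcs. Cut $X$ along both. Each resulting boundary component is a sphere,
made of a square in $T_0$, a square in $T_1$ and four rectangles. By
irreducibility the pieces are cubes, so $X\cong T^2\times I$ and we may take a
fibration by annuli.

Assume from now on that $x$ is not identically zero. Since $x$ is a maximum of
finitely many linear functions \cite{Th2}, there are independent integral classes
$u$ and $v$ with
$$x(u)>0,\qquad x(nu+v)=nx(u)+x(v)\quad\text{for all }n\geq0.$$
Let $S$ and $S'$ be good representatives of $u$ and $v$. Every component of $S$
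represents a nonzero rational multiple of $u$, and so has negative Euler
characteristic.

\vskip.1in\noindent
{\bf Step 1: A taut decomposition.}
Let $S_n$ be the oriented cut-and-paste sum of $S'$ with $n\geq2$ parallel copies
of $S$. Its boundary consists of coherently oriented essential curves on each
$T_i$, so it has no disk component. A closed component is a union of subsurfaces
of $S$ and $S'$ bounded by closed curves of intersection. None of these
subsurfaces is a disk, so $S_n$ has no sphere component. Since
$$-\chi(S_n)=nx(u)+x(v)=x(nu+v),$$
the surface $S_n$ is norm-minimizing. Discarding its closed components leaves a
good surface $\Sigma_n$. Cutting $X$ along $\Sigma_n$ therefore gives a taut
sutured manifold $(N_n,\gamma_n)$ of the kind considered in
Section~\ref{section:sutures}; see \cite[Section 3]{Ga1}.

\vskip.1in\noindent
{\bf Step 2: An infinite cyclic cover.}
Let $C=S\cap S'$, cooriented in $S$ by $S'$, and let $P$ be $S$ cut open along
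$C$. The infinite cyclic cover of $S$ dual to $C$ is a chain of copies of $P$,
$$\widehat S=\bigcup_{j\in\Z}P_j,$$
and may be disconnected. Every component of $\bdry S$ crosses $C$, always in the
same direction. Hence $\bdry\widehat S$ consists of finitely many lines, each of
which passes monotonically through all of the $P_j$.

We claim that every component $E$ of $\widehat S$ has infinite genus. Let $S_E$
be the component of $S$ which it covers. The deck group of $E\to S_E$ is infinite
cyclic; let $\sigma$ be a generator. The compact connected surface
$E/\langle\sigma^m\rangle$ has Euler characteristic $m\chi(S_E)<0$, and it has no
more boundary components than $\widehat S$ has. Its genus therefore tends to
infinity with $m$. Cut it along the image of $E\cap P_0\cap P_1$. This is a
family of arcs and circles whose number does not depend on $m$, and each cut
lowers the total genus by at most one. The cut surface embeds in $E$, which
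proves the claim.

For each line $\ell\subset\bdry\widehat S$, take three disjoint one-holed tori in
the interior of the component containing $\ell$, and join them to $\ell$ by
disjoint arcs. A regular neighborhood of these tori and arcs, together with a
segment of $\ell$, is a genus three surface $H_\ell$ with one boundary component.
It meets $\bdry\widehat S$ in a single arc, which lies in $\ell$. Translating by
deck transformations which preserve every boundary line, we may assume that the
$H_\ell$ are pairwise disjoint and lie in $\bigcup_{j\geq2}P_j$. Fix $n$ so large
that they lie in $P_2\cup\dots\cup P_{n-2}$.

\vskip.1in\noindent
{\bf Step 3: The blocks.}
The $n$ copies of $S$ enclose $n-1$ product layers, and $S'$ cuts each layer into
a copy of $P\times I$. The oriented cut-and-paste joins each layer on one side of
$S'$ to the next layer on the other side. Thus, in $X$ cut along $S_n$, the
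layers fit together to form a product
$$V\times I,\qquad V=P_1\cup\dots\cup P_{n-1}\subset\widehat S,$$
with $V\times\bdry I$ on $S_n$. The surfaces $H_\ell\times\{0\}$ and
$H_\ell\times\{1\}$ are connected and meet $\bdry X$, so they lie on $\Sigma_n$.
Hence the products $H_\ell\times I$ are disjoint blocks in $(N_n,\gamma_n)$.

On $\bdry X$, the layers form the strips $(\ell\cap V)\times I$. The rest of
$\gamma_n$ is a disjoint union of disks, corresponding to the squares of $\bdry
X-(\bdry S\cup\bdry S')$. A suture is an annulus, so it must contain at least one
strip. Therefore there is a block at every suture.

\vskip.1in\noindent
{\bf Step 4: The foliation.}
By Proposition~\ref{cancel}, $(N_n,\gamma_n)$ carries a flat adapted foliation
which meets $\gamma_n$ in circles. Regluing along $\Sigma_n$ gives a $C^\infty$
foliation of $X$ which is transverse to $\bdry X$ and meets it in circles.

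It remains to check tautness. A closed transversal in $T_0$ meets every component
of $\Sigma_n$, so any two points of $\Sigma_n$ are joined by a positive
transversal. Hence every transverse arc from $R_-$ to $R_+$ in $N_n$ closes up in
$X$. Since the foliation of $N_n$ is adapted, every leaf meets a closed
transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alexander}]
If the Thurston norm of $M$ is not identically zero, then every torus in $M$ is
null-homologous, and Theorem~\ref{gabai} gives a smooth foliation. Otherwise $M$
contains a nonseparating torus $T$. It is incompressible because $M$ is
irreducible, so the manifold $X$ obtained by cutting along $T$ is irreducible.

Let $i_0,i_1:H_1(T;\Q)\to H_1(X;\Q)$ be induced by the two copies of $T$. Since
$b_1(M)=1$, the Mayer--Vietoris sequence shows that $i_0-i_1$ is onto. As
$b_1(X)\geq\frac12 b_1(\bdry X)=2$, it is an isomorphism. The rational Alexander
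module of $M$ is the cokernel of the $2\times2$ matrix $ti_0-i_1$ over
$\Q[t,t^{-1}]$.

The cup product of two classes in $H^1(X;\Q)$ vanishes on $[\bdry X]$, so it takes
the same value on the two copies of $T$. This says that $\det i_0=\det i_1$. Call
this number $d$. Then
$$\det(ti_0-i_1)=dt^2+ct+d$$
for some $c\in\Q$, and this polynomial is nonzero at $t=1$. If $d$ were zero, it
would be a unit and the Alexander module would vanish. Hence $d\neq0$, and both
$i_0$ and $i_1$ are isomorphisms. Theorem~\ref{product} and
Proposition~\ref{spin} complete the proof.
\end{proof}

\end{document}
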